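\documentclass[11pt]{article}
\usepackage[total={6in,8.4in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\Kb}{\overline K}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{\bf A Short Proof of the Local Minimax Rates\\ for Discrete Poisson Deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

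\begin{abstract}
Hundrieser, Manole, Litskevich and Munk determined the global and local minimax rates for locating $k$ equally bright point sources from blurred and binned Poisson counts. We give a short, self-contained proof of their three main theorems, in every dimension and for both compactly supported and Gaussian kernels. One estimator, which matches weighted moments, attains all of the rates. It is analyzed by a variance computation and an inequality for individual atoms, which takes a single application of Rouch\'e's theorem. No likelihood analysis, empirical process theory or perturbation theorem for polynomial roots is needed. The argument also allows the clusters to lie closer together than before, and shows that for Gaussian kernels a fixed number of bins suffices.
\end{abstract}

\section{Introduction}\label{sec:intro}

A fluorescence microscope records a collection of point sources only after the optics have blurred them and the detector has reduced them to photon counts in pixels. How accurately a source can be located depends on its neighbors. An isolated source is easy to find, whereas several sources close together can be rearranged with almost no effect on the image.

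\citet{hmlm}, henceforth HMLM, made this precise for $k$ sources of equal brightness observed for a time $t$. The worst-case error is of order $t^{-1/2k}$, but the sources in a separated cluster of size $r$ can be recovered at the rate $t^{-1/2r}$, without prior knowledge of the clusters. Their results parallel the local minimax theory of finite mixtures with unknown weights \citep{heinrich,wu}, where the rates are slower.

The original proof is long for two reasons. First, a Gaussian kernel sends light outside the observation window, which biases the usual moment estimators. HMLM therefore analyze the maximum likelihood estimator in this case. Second, the passage from moments to atoms is made separately for the global and the local bounds, and the local version is delicate. In this paper we remove both difficulties. Suitably \emph{weighted} moments can be read off any window exactly, and one inequality, which does not mention clusters, converts them into all of the rates.

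\subsection{Problem Setting}

Fix $d,k\in\N$ and sets $\Theta,\Omega\subseteq\R^d$. The unknown signal $\mu$ belongs to
\[
\U_k(\Theta)=\Big\{\tfrac1k\textstyle\sum_{i=1}^k\delta_{\theta_i}:\theta_1,\dots,\theta_k\in\Theta\Big\},
\]
where atoms may coincide. Given a probability density $K$ on $\R^d$ and bins $B_1,\dots,B_m$, one observes independent counts
\begin{equation}\label{eq:model}
X_i\sim\mathrm{Poi}\big(t\,K*\mu(B_i)\big),\qquad
K*\mu(B_i)=\int_{B_i}\int K(x-\theta)\,d\mu(\theta)\,dx .
\end{equation}
The following two assumptions are those of HMLM, and are in force throughout.

\begin{assumption}\label{ass:bins}
Both $\Theta$ and $\Omega$ are compact convex sets with interior points. The bins partition $\Omega$, have positive Lebesgue measure, and satisfy $\diam(B_i)\le C(\Omega)m^{-1/d}$.
\end{assumption}

\begin{assumption}\label{ass:kernel}
Either (i) $K$ has compact support, $\Theta+\supp K\subseteq\Omega$, and $K$ is $s$-regular for $s=1,\dots,k$; or (ii) $K$ is the $N(0,\Sigma)$ density for a positive definite $\Sigma$.
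\end{assumption}

Regularity is a smoothness condition that enters only the lower bounds. We recall it in Definition~\ref{def:regular}.

\subsection{Theory: Main Results}

Theorems~\ref{thm:global}--\ref{thm:approaching} below contain Theorems 1--3 of HMLM. We write $W_p$ for the $p$-Wasserstein distance. Infima run over estimators $\hat\mu$, that is, functions of $(X_1,\dots,X_m)$. It makes no difference whether they take values in $\U_k(\Theta)$ or among all probability measures on $\R^d$: we prove the upper bounds for the first class and the lower bounds for the second. Implicit constants depend only on $\Theta,\Omega,d,k,K$ and on any parameter shown as a subscript.

\begin{theorem}[Global risk]\label{thm:global}
If $t\ge1$ and $m\ge t^{d/2}$, then
\[
\inf_{\hat\mu}\sup_{\mu\in\U_k(\Theta)}\E_\mu W_1(\hat\mu,\mu)\asymp t^{-1/2k}.
\]
\end{theorem}

To describe clusters, fix $r=(r_1,\dots,r_{k_0})\in\N^{k_0}$ with $\sum_jr_j=k$, and put $r^*=\max_jr_j$. Let $\U_{k,k_0}(\Theta;r,\delta)$ consist of the measures $\mu_0=\frac1k\sum_jr_j\delta_{\theta_{0j}}$ whose centers $\theta_{0j}\in\Theta$ are pairwise at distance at least $\delta>0$, and let
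\[
\U_k(\Theta;\mu_0,\epsilon)=\{\mu\in\U_k(\Theta):W_\infty(\mu,\mu_0)<\epsilon\}.
\]
Let $V_1,\dots,V_{k_0}$ be the Voronoi cells of the centers, with ties going to the smallest index, and let $\nu_{V_j}$ denote $\nu$ conditioned on $V_j$. With $\delta_j(\mu_0)=\prod_{l\ne j}\|\theta_{0l}-\theta_{0j}\|^{r_l}$, the two local losses are
\[
\overline\D_{\mu_0}(\nu,\mu)=1\wedge\sum_{j=1}^{k_0}W_1^{r_j}(\nu_{V_j},\mu_{V_j}),\qquad
\D_{\mu_0}(\nu,\mu)=1\wedge\sum_{j=1}^{k_0}\delta_j(\mu_0)W_1^{r_j}(\nu_{V_j},\mu_{V_j}).
\]
The signal $\mu$ will always charge every cell. If $\nu(V_j)=0$, the $j$th summand is $+\infty$.

\begin{theorem}[Local risk, separated clusters]\label{thm:separated}
Let $t\ge1$ and $m\ge t^{d/2}$. Suppose that $\mu_0\in\U_{k,k_0}(\Theta;r,\delta)$ satisfies $B(\theta_{0j},\delta)\subseteq\Theta$ for all $j$, and that $t^{-1/2k}<\epsilon\le\delta/4$. Then
\begin{align*}
\inf_{\hat\mu}\sup_{\mu\in\U_k(\Theta;\mu_0,\epsilon)}\E_\mu\overline\D_{\mu_0}(\hat\mu,\mu)&\asymp_\delta t^{-1/2},\\
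\inf_{\hat\mu}\sup_{\mu\in\U_k(\Theta;\mu_0,\epsilon)}\E_\mu W_1(\hat\mu,\mu)&\asymp_\delta t^{-1/2r^*}.
\end{align*}
\end{theorem}

\begin{theorem}[Local risk, approaching clusters]\label{thm:approaching}
There is $\delta_*=\delta_*(\Theta,k)\in(0,1]$ with the following property. Let $t\ge1$, $m\ge t^{d/2}$ and $c>0$. If $ct^{-1/4k}\le\delta\le\delta_*$ and $ct^{-1/2k}\le\epsilon\le\delta/4$, then
\[
\inf_{\hat\mu}\ \sup_{\mu_0\in\U_{k,k_0}(\Theta;r,\delta)}\ \sup_{\mu\in\U_k(\Theta;\mu_0,\epsilon)}\E_\mu\D_{\mu_0}(\hat\mu,\mu)\asymp_c t^{-1/2}.
\]
In particular, there are $c,c_1,c_2>0$, depending only on $\Theta$ and $k$, for which this applies to $\epsilon_t=c_1t^{-1/2k}$ and $\delta_t=c_2\epsilon_t^{1/(2k+2)}$ for every $t\ge1$.
\end{theorem}

HMLM assume $m\ge t^{(d+\gamma)/2}$ for some $\gamma>0$, and prove Theorem~\ref{thm:approaching} for the pair $(\epsilon_t,\delta_t)$. Thus the admissible separation improves from $t^{-1/(4k(k+1))}$ to $t^{-1/4k}$. For Gaussian kernels, Proposition~\ref{prop:bins} further replaces $m\ge t^{d/2}$ by $m\ge m_0$, with $m_0$ independent of $t$.

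\subsection{Connections to Earlier Work}

The only earlier proof of these rates that we know is the original one. Recent separation-dependent and heterogeneous rates for mixtures \citep{nguyen,le} concern i.i.d.\ samples and unknown weights, and do not cover model~\eqref{eq:model}. We compare our argument with that of HMLM step by step.

\paragraph{From counts to moments.}
For Gaussian kernels, HMLM combine a Hermite expansion, an equivalence of norms for finite Gaussian mixtures, local bracketing entropy bounds, peeling and Talagrand's inequality. They remark that a modified moment estimator might exist. Lemmas~\ref{lem:weights} and~\ref{lem:interp} supply one, and replace all of these steps. For compact kernels we use the same polynomials as they do.

The ingredients have precedents. Our estimator is a denoised method of moments \citep{wu}, and a minimum $\Phi$-distance estimator in the sense of \citet{wei}. Integration by parts against functions that vanish on the boundary of a window is used for a single truncated Gaussian by \citet{fischer}. For censored univariate mixtures, \citet{tai} approximate the unweighted moments, and do not determine the sharp exponent. Interpolation on the atoms is taken from \citet{wu}, and is used to remove a Gaussian weight by \citet{doss} and HMLM. The multivariate interpolation bound that we prove also follows from \citet{kergin} and \citet{micchelli}, and \citet{wei} give related comparisons between test functions and moments.

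\paragraph{From moments to atoms.}
We keep the idea of HMLM of viewing the atoms as roots of a polynomial, whose coefficients are controlled through Newton's identities. For the global bound, they then cite the perturbation theorem of \citet{ostrowski}. For the local bound, they prove a Hausdorff-type estimate, upgrade it to a matching by Rouch\'e's theorem along a homotopy as in \citet{bhatia}, and lift it to $\R^d$ by a local form of the projection lemma of \citet{doss}. We use the same kind of projection, but exploit the fact that the projected atoms are \emph{real}. Sorting them gives the matching, and one circle then bounds the error of each atom (Proposition~\ref{prop:comparison}).

\paragraph{Lower bounds.}
Here we follow HMLM, who in turn follow \citet{heinrich} and \citet{wu}: two signals with matching moments are compared by Le Cam's method \citep[Chapter~2]{tsybakov}. We replace their existence argument for the two signals by the classical nodes of equal-weight trigonometric quadrature.

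\subsection{Outline and Notation}

Section~\ref{sec:moments} treats the estimator, Section~\ref{sec:lower} the lower bounds, and Section~\ref{sec:bins} a fixed number of bins. Section~\ref{sec:discussion} concludes. The central inequality is proved in the text, and the remaining proofs are collected in the appendices. None of them relies on a result from the works cited above.

We write $\|\cdot\|$ for the Euclidean norm, $B(x,\rho)$ for the open ball, and $\|\cdot\|_2$ for the Lebesgue $L^2$ norm. The set $\cP_k(\Theta)$ consists of the probability measures on $\Theta$ with at most $k$ atoms. Multi-indices are denoted by $\alpha\in\N_0^d$, and $\|f\|_{C^n}=\max_{|\alpha|\le n}\sup_\Theta|\partial^\alpha f|$ for $f\in C^\infty(\R^d)$. In exponents, $1/2k$ means $1/(2k)$.

\section{The Weighted Method of Moments Estimator}\label{sec:moments}

\subsection{Weighted Moments}

We first show that the image inside $\Omega$ determines the moments of $\mu$ linearly, up to a weight which is the same for all of them.

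\begin{lemma}[Observable moments]\label{lem:weights}
There are functions $w,\varphi_\alpha\in C^\infty(\R^d)$, with $w>0$, such that
\[
\int_\Omega\varphi_\alpha(x)K(x-\theta)\,dx=w(\theta)\,\theta^\alpha\qquad\text{for all }\theta\in\Theta,\ \alpha\in\N_0^d.
\]
\end{lemma}

For compact kernels, $w=1$ and the $\varphi_\alpha$ are polynomials. For Gaussian kernels, $\varphi_\alpha$ is a derivative of a bump function, divided by $K$. We fix these functions once and for all, and set
\[
\Phi(\mu)=\Big(\int w(\theta)\,\theta^\alpha\,d\mu(\theta)\Big)_{|\alpha|\le2k-1},\qquad M(\mu,\nu)=\|\Phi(\mu)-\Phi(\nu)\|.
\]
The weight does no harm, because on $2k$ points any smooth function agrees with $w$ times a polynomial with bounded coefficients. This gives the next lemma.

\begin{lemma}[Removing the weight]\label{lem:interp}
For all $f\in C^\infty(\R^d)$ and $\mu,\nu\in\cP_k(\Theta)$,
\[
\Big|\int f\,d(\mu-\nu)\Big|\lesssim\|f\|_{C^{2k-1}}\,M(\mu,\nu).
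\]
\end{lemma}

\subsection{A Comparison Inequality for Individual Atoms}

For $\mu=\frac1k\sum_i\delta_{\theta_i}$ and $\nu=\frac1k\sum_i\delta_{\eta_i}$, define
\begin{equation}\label{eq:Lambda}
\Lambda(\nu,\mu)=\min\ \max_{1\le i\le k}\ \prod_{l=1}^k\big(\|\eta_i-\theta_i\|+\|\theta_l-\theta_i\|\big),
\end{equation}
where the minimum is over the labelings of the atoms of $\nu$. In the $i$th product, each atom close to $\theta_i$ contributes one power of the error $\|\eta_i-\theta_i\|$, and each distant atom contributes its distance. This is where the exponents $r_j$ and the factors $\delta_j(\mu_0)$ come from.

\begin{proposition}[Atomwise comparison]\label{prop:comparison}
For all $\mu,\nu\in\U_k(\Theta)$, we have $\Lambda(\nu,\mu)\lesssim M(\mu,\nu)$.
\end{proposition}

\begin{proof}
\emph{Step 1. Project and sort.} If $u$ is uniform on the unit sphere and $v\ne0$, the probability that $|\langle u,v\rangle|<c\|v\|$ does not depend on $v$, and tends to $0$ with $c$. By a union bound, there are $c=c(d,k)>0$ and a unit vector $u$ such that
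\begin{equation}\label{eq:direction}
|\langle u,y-y'\rangle|\ge c\|y-y'\|\qquad\text{for all atoms $y,y'$ of $\mu+\nu$.}
\end{equation}
Put $a_i=\langle u,\theta_i\rangle$ and $b_i=\langle u,\eta_i\rangle$, and label the atoms so that $a_1\le\dots\le a_k$ and $b_1\le\dots\le b_k$. These numbers lie in $(-R,R)$, where $R$ is fixed with $\Theta\subseteq B(0,R)$. Let
\[
P(z)=\prod_{l=1}^k(z-a_l),\qquad Q(z)=\prod_{l=1}^k(z-b_l).
\]
Lemma~\ref{lem:interp} with $f=\langle u,\cdot\rangle^j$ gives $|\sum_la_l^j-\sum_lb_l^j|\lesssim M(\mu,\nu)$ for $1\le j\le k$. By Newton's identities, the coefficients of a monic polynomial of degree $k$ are fixed polynomials in the first $k$ power sums of its roots, and hence Lipschitz functions of them on bounded sets. Therefore
\begin{equation}\label{eq:PQ}
|P(z)-Q(z)|\lesssim M(\mu,\nu)\qquad\text{for all complex $z$ with }|z|\le5R.
\end{equation}

\emph{Step 2. Choose a point between $a_i$ and $b_i$.} Fix $i$ and put $e=|b_i-a_i|$. If $e=0$, then $\eta_i=\theta_i$ by \eqref{eq:direction}, and the $i$th product in \eqref{eq:Lambda} vanishes. Otherwise, the points $a_l$ cut the open interval between $a_i$ and $b_i$ into at most $k$ pieces. The midpoint $x$ of a longest piece satisfies $|x-a_l|\ge e/(2k)$ for every $l$, so that
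\[
e+|a_l-a_i|\le2e+|x-a_l|\le(4k+1)|x-a_l|.
\]
By \eqref{eq:direction}, the $i$th product in \eqref{eq:Lambda} is thus at most $((4k+1)/c)^k\,|P(x)|$.

\emph{Step 3. Count roots.} Let $\Gamma$ be the circle in $\mathbb C$ with diameter $[x-4R,x]$. The roots of $P$ and $Q$ inside $\Gamma$ are those smaller than $x$. Since the roots are sorted and $x$ lies strictly between $a_i$ and $b_i$, one polynomial has at least $i$ such roots and the other has at most $i-1$. By Rouch\'e's theorem, some $z\in\Gamma$ must satisfy $|P(z)|\le|P(z)-Q(z)|$. Every $a_l$ lies to the right of the center $x-2R$, so its nearest point on $\Gamma$ is $x$. Hence $|P(x)|\le|P(z)|\lesssim M(\mu,\nu)$ by \eqref{eq:PQ}.
\end{proof}

\subsection{Statistical Performance of the Estimator}

Pick points $x_i\in B_i$, and define
\begin{equation}\label{eq:estimator}
\hat\Phi=\Big(\frac1t\sum_{i=1}^m\varphi_\alpha(x_i)X_i\Big)_{|\alpha|\le2k-1},\qquad
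\hat\mu_{t,m}\in\argmin_{\nu\in\U_k(\Theta)}\|\Phi(\nu)-\hat\Phi\|.
\end{equation}
A minimizer exists because $\Theta^k$ is compact, and any selection is measurable because the sample space is countable. The estimator uses no information about clusters.

\begin{proposition}\label{prop:risk}
For all $\mu\in\U_k(\Theta)$, we have $\E_\mu\Lambda^2(\hat\mu_{t,m},\mu)\lesssim t^{-1}+m^{-2/d}$.
\end{proposition}

All of the upper bounds now follow by dropping terms from \eqref{eq:Lambda}.

\begin{lemma}[From $\Lambda$ to the losses]\label{lem:losses}
Let $\mu\in\U_k(\Theta)$, and let $\hat\mu$ be an estimator with values in $\U_k(\Theta)$ and $\E_\mu\Lambda^2(\hat\mu,\mu)\lesssim t^{-1}$.
\begin{enumerate}
\item[(i)] (Global) $\E_\mu W_1(\hat\mu,\mu)\lesssim t^{-1/2k}$.
\item[(ii)] (Local) If $\mu_0\in\U_{k,k_0}(\Theta;r,\delta)$ and $\mu\in\U_k(\Theta;\mu_0,\delta/4)$, then
\[
\E_\mu W_1(\hat\mu,\mu)\lesssim_\delta t^{-1/2r^*},\qquad
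\E_\mu\D_{\mu_0}(\hat\mu,\mu)\lesssim t^{-1/2}+\delta^{-2k}t^{-1}.
\]
\end{enumerate}
\end{lemma}

\section{Minimax Lower Bounds}\label{sec:lower}

We begin with the smoothness condition in Assumption~\ref{ass:kernel}(i).

\begin{definition}[Regular kernels, after HMLM]\label{def:regular}
Let $s\in\N$, and put $\iota=0$ if $s=1$ and $\iota=1$ otherwise. A Lipschitz density $K$ is \emph{$s$-regular} if it has the following two properties. First, for some unit vector $\sigma$ it factors as $K(x)=\tilde K(x-\langle\sigma,x\rangle\sigma)\,\Kb(\langle\sigma,x\rangle)$, with probability densities $\tilde K$ on $\sigma^\perp$ and $\Kb\in C^s(\R)$. Second, whenever $a_\iota\le\dots\le a_s$ and $a_\iota<0<a_s$, there is $\tau>0$ such that
\begin{equation}\label{eq:regular}
\max_{1\le i\le s}\ \sup_{0<h<\tau}\ \sup_{0\le v\le1}\ \int_\R\frac{\Kb^{(s)}(y-vha_i)^2}{\sum_{l=\iota}^s\Kb(y-ha_l)}\,dy<\infty .
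\end{equation}
Here $0/0=0$, and $c/0=\infty$ for $c>0$.
\end{definition}

Our two hypotheses are obtained by projecting two regular $s$-gons onto a line. They share their first $s-1$ moments, which makes their images close.

\begin{lemma}[Two similar clusters]\label{lem:pair}
For $1\le s\le k$, let
\[
a_i=\cos\frac{2\pi i}s,\qquad b_i=\cos\frac{2\pi i+1}s,\qquad i=1,\dots,s.
\]
There are a unit vector $\sigma$ and $\tau\in(0,1]$ such that $F_h=\sum_iK(\cdot-ha_i\sigma)$ and $G_h=\sum_iK(\cdot-hb_i\sigma)$ satisfy $\|\sqrt{F_h}-\sqrt{G_h}\|_2^2\lesssim h^{2s}$ for all $h\in(0,\tau)$.
\end{lemma}

Placing these clusters at one center of $\mu_0$ gives the following bounds, for any number of bins.

\begin{proposition}\label{prop:lower}
Let $t\ge1$, $\mu_0\in\U_{k,k_0}(\Theta;r,\delta)$ and $0<\kappa\le\delta/4$. Let $j$ be an index with $B(\theta_{0j},\delta)\subseteq\Theta$. Then every estimator $\hat\mu$ satisfies
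\[
\sup_\mu\E_\mu W_1(\hat\mu,\mu)\gtrsim_\kappa t^{-1/2r_j},\qquad
\sup_\mu\E_\mu\big[1\wedge W_1^{r_j}(\hat\mu_{V_j},\mu_{V_j})\big]\gtrsim_\kappa t^{-1/2},
\]
where both suprema are over $\mu\in\U_k(\Theta;\mu_0,\kappa t^{-1/2k})$.
\end{proposition}

\section{Optimal Rates under Finite Discretization}\label{sec:bins}

This section is not needed for Theorems~\ref{thm:global}--\ref{thm:approaching}. The condition $m\ge t^{d/2}$ serves only to control the bias of $\hat\Phi$. For Gaussian kernels we can avoid the bias by fitting the exact mean. Define
\[
\Phi_m(\nu)=\E_\nu\hat\Phi=\Big(\sum_{i=1}^m\varphi_\alpha(x_i)\,K*\nu(B_i)\Big)_{|\alpha|\le2k-1},\qquad
\tilde\mu_{t,m}\in\argmin_{\nu\in\U_k(\Theta)}\|\Phi_m(\nu)-\hat\Phi\|.
\]

\begin{proposition}\label{prop:bins}
Let $K$ be Gaussian. There is $m_0=m_0(\Theta,\Omega,d,k,K)$ such that, for all $m\ge m_0$ and $\mu,\nu\in\cP_k(\Theta)$,
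\begin{equation}\label{eq:bins}
\|K*(\mu-\nu)\|_2\lesssim M(\mu,\nu)\le2\|\Phi_m(\mu)-\Phi_m(\nu)\|\lesssim\sum_{i=1}^m|K*(\mu-\nu)(B_i)|.
\end{equation}
Moreover, $\E_\mu\Lambda^2(\tilde\mu_{t,m},\mu)\lesssim t^{-1}$ for $\mu\in\U_k(\Theta)$, and Theorems~\ref{thm:global}--\ref{thm:approaching} hold with $m\ge m_0$ in place of $m\ge t^{d/2}$.
\end{proposition}

For fixed $m$, HMLM prove consistency when $d=1$, with an explicit number of bins. At the end of their Section~5 they ask for an inequality between the two ends of \eqref{eq:bins}. Proposition~\ref{prop:bins} provides it in every dimension, although our $m_0$ is not explicit.

\section{Outlook and Discussion}\label{sec:discussion}

Our proof separates the roles of the kernel and of the signal. In the upper bounds of Theorems~\ref{thm:global}--\ref{thm:approaching}, the kernel enters only through Lemma~\ref{lem:weights}. Equality of the weights is what turns the moments into power sums in Proposition~\ref{prop:comparison}, and clusters first appear in Lemma~\ref{lem:losses}.

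The longer route of HMLM has by-products that we do not reprove, notably the optimality of the maximum likelihood estimator itself and the equivalence of the total variation and Hellinger distances between finite Gaussian mixtures. Likewise, Proposition~\ref{prop:bins} settles the minimax rate for a fixed, sufficiently fine binning, but not their conjecture that maximum likelihood attains it. Finally, \eqref{eq:estimator} is a nonconvex problem, as are their estimators in general dimension, and we make no computational claim.

\appendix

\section{Proofs for Section~\ref{sec:intro}}

Since $m\ge t^{d/2}$, Proposition~\ref{prop:risk} shows that $\hat\mu_{t,m}$ satisfies the hypothesis of Lemma~\ref{lem:losses}. We also use that $\delta_j(\mu_0)\ge(1\wedge\delta)^k$ for $\mu_0\in\U_{k,k_0}(\Theta;r,\delta)$, whence, for each $j$,
\begin{equation}\label{eq:DD}
1\wedge W_1^{r_j}(\nu_{V_j},\mu_{V_j})\le\overline\D_{\mu_0}(\nu,\mu)\le(1\wedge\delta)^{-k}\,\D_{\mu_0}(\nu,\mu).
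\end{equation}

\subsection{Proof of Theorem~\ref{thm:global}}
The upper bound is Lemma~\ref{lem:losses}(i). For the lower bound, fix a ball $B(\theta_{01},\delta)\subseteq\Theta$, and apply Proposition~\ref{prop:lower} with $k_0=1$ and $\kappa=\delta/4$.\qed

\subsection{Proof of Theorem~\ref{thm:separated}}
The upper bounds follow from Lemma~\ref{lem:losses}(ii) and \eqref{eq:DD}. The lower bounds follow from \eqref{eq:DD} and Proposition~\ref{prop:lower}, with $\kappa=1\wedge(\delta/4)$ and an index $j$ for which $r_j=r^*$.\qed

\subsection{Proof of Theorem~\ref{thm:approaching}}
The upper bound is Lemma~\ref{lem:losses}(ii), because $\delta^{-2k}t^{-1}\le c^{-2k}t^{-1/2}$. Choose $\delta_*\in(0,1]$ so that $\Theta$ contains $k$ disjoint balls of radius $\delta_*$, and take $k_0$ of their centers as the $\theta_{0j}$. Then $\mu_0\in\U_{k,k_0}(\Theta;r,\delta_*)\subseteq\U_{k,k_0}(\Theta;r,\delta)$. The lower bound follows from Proposition~\ref{prop:lower} and \eqref{eq:DD}, both used with separation $\delta_*$, and with $\kappa=c\wedge(\delta_*/4)$.

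For the last assertion, take $c_1=(\delta_*/4)^2$, $c_2=\delta_*$ and $c=c_1c_2$. Then $\epsilon_t\le c_1\le1$, so $ct^{-1/4k}\le\delta_t\le\delta_*$ and $ct^{-1/2k}\le\epsilon_t\le(\delta_*/4)\epsilon_t^{1/2}\le\delta_t/4$.\qed

\section{Proofs for Section~\ref{sec:moments}}

\subsection{Proof of Lemma~\ref{lem:weights}}
Under Assumption~\ref{ass:kernel}(i), for $\theta\in\Theta$ we have
\[
\int_\Omega\varphi(x)K(x-\theta)\,dx=\int_{\R^d}\varphi(\theta+y)K(y)\,dy=:T\varphi(\theta).
\]
The linear map $T$ sends each polynomial to a polynomial with the same terms of top degree. It is therefore injective, and hence bijective, on the polynomials of degree at most $|\alpha|$. Take $w=1$ and $\varphi_\alpha=T^{-1}(\theta^\alpha)$.

Under Assumption~\ref{ass:kernel}(ii), let $D=\Sigma\nabla_x$. The ratio
\[
L_\theta(x)=K(x-\theta)/K(x)=\exp\big(x^\top\Sigma^{-1}\theta-\tfrac12\theta^\top\Sigma^{-1}\theta\big)
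\]
satisfies $D^\alpha L_\theta=\theta^\alpha L_\theta$. Fix a nonzero smooth function $\chi\ge0$ with compact support in the interior of $\Omega$. Set $\varphi_\alpha=((-D)^\alpha\chi)/K$ and $w(\theta)=\int\chi L_\theta$; the function $w$ is smooth and positive. Integration by parts gives
\[
\int_\Omega\varphi_\alpha(x)K(x-\theta)\,dx=\int\big((-D)^\alpha\chi\big)L_\theta=\int\chi\,D^\alpha L_\theta=w(\theta)\,\theta^\alpha,
\]
as required.\qed

\subsection{Proof of Lemma~\ref{lem:interp}}
We claim that for $g\in C^\infty(\R^d)$ and $z_1,\dots,z_n\in\Theta$, there is a polynomial $p$ of degree at most $n-1$ which agrees with $g$ at these points, and whose coefficients are $\lesssim_n\|g\|_{C^{n-1}}$ in absolute value. For $n=1$, take $p=g(z_1)$. For $n>1$, write
\[
g(\theta)=g(z_n)+\sum_{j=1}^d(\theta-z_n)_j\,g_j(\theta),\qquad g_j(\theta)=\int_0^1(\partial_jg)\big(z_n+v(\theta-z_n)\big)\,dv.
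\]
Since $\Theta$ is convex, $\|g_j\|_{C^{n-2}}\le\|g\|_{C^{n-1}}$. Replacing each $g_j$ by its interpolant at $z_1,\dots,z_{n-1}$ proves the claim by induction.

Apply the claim with $n=2k$ to $g=f/w$ and the atoms of $\mu$ and $\nu$. Then $\int f\,d(\mu-\nu)=\int pw\,d(\mu-\nu)$. This is a linear combination of the entries of $\Phi(\mu)-\Phi(\nu)$, with coefficients of size $\lesssim\|f/w\|_{C^{2k-1}}\lesssim\|f\|_{C^{2k-1}}$.\qed

\subsection{Proof of Proposition~\ref{prop:risk}}\label{app:risk}
The finitely many $\varphi_\alpha$ in \eqref{eq:estimator} are bounded and Lipschitz on $\Omega$, and $K*\mu$ has total mass one. By independence of the counts and Lemma~\ref{lem:weights},
\begin{align*}
\mathrm{Var}_\mu(\hat\Phi_\alpha)&=\frac1t\sum_i\varphi_\alpha(x_i)^2\,K*\mu(B_i)\lesssim t^{-1},\\
|\E_\mu\hat\Phi_\alpha-\Phi_\alpha(\mu)|&\le\sum_i\int_{B_i}|\varphi_\alpha(x_i)-\varphi_\alpha(x)|\,(K*\mu)(x)\,dx\lesssim m^{-1/d}.
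\end{align*}
As $\mu$ competes in the minimization \eqref{eq:estimator}, we have $M(\mu,\hat\mu_{t,m})\le2\|\hat\Phi-\Phi(\mu)\|$. Now apply Proposition~\ref{prop:comparison}.\qed

\subsection{Proof of Lemma~\ref{lem:losses}}
Let $Z=\Lambda(\hat\mu,\mu)$, label the atoms $\hat\theta_i$ of $\hat\mu$ so as to attain the minimum in \eqref{eq:Lambda}, and put $e_i=\|\hat\theta_i-\theta_i\|$. Then $e_i^k\le Z$ and $W_1(\hat\mu,\mu)\le\max_ie_i$, so Jensen's inequality gives (i).

In (ii), the indices split into sets $I_j$ of size $r_j$, with $\|\theta_i-\theta_{0j}\|<\delta/4$ for $i\in I_j$. If $i\in I_j$ and $l\in I_{j'}$ with $j'\ne j$, then $\|\theta_l-\theta_i\|\ge\frac12\|\theta_{0j'}-\theta_{0j}\|$. Bounding the other $r_j$ factors in \eqref{eq:Lambda} below by $e_i$ yields
\begin{equation}\label{eq:cluster}
\delta_j(\mu_0)\,e_i^{r_j}\le2^kZ\qquad\text{for all }i\in I_j.
\end{equation}
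Since $e_i\le\diam\Theta$, it follows that $e_i^{r^*}\lesssim_\delta Z$, and Jensen's inequality gives the bound for $W_1$.

If $Z<(\delta/4)^k$, then every $e_i$ is less than $\delta/4$, so $\theta_i,\hat\theta_i\in B(\theta_{0j},\delta/2)\subseteq V_j$ for all $j$ and $i\in I_j$. In that case $W_1(\hat\mu_{V_j},\mu_{V_j})\le\max_{i\in I_j}e_i$, and \eqref{eq:cluster} gives $\D_{\mu_0}(\hat\mu,\mu)\le k2^kZ$. Otherwise, $\D_{\mu_0}(\hat\mu,\mu)\le1\le(4/\delta)^{2k}Z^2$. Adding the two bounds and taking expectations finishes the proof.\qed

\section{Proofs for Section~\ref{sec:lower}}

\subsection{Proof of Lemma~\ref{lem:pair}}
A Gaussian kernel is $s$-regular. Indeed, it factors along any unit eigenvector $\sigma$ of $\Sigma$, with $\Kb$ Gaussian, and for $h<1$ the integrand in \eqref{eq:regular} is at most $Ce^{C|y|}\Kb(y)$, with $C$ independent of $h$ and $v$. Thus $K$ is $s$-regular under either part of Assumption~\ref{ass:kernel}. Take the corresponding $\sigma$. The factor $\tilde K$ is common to $F_h$ and $G_h$ and integrates to one, so we may assume that $d=1$, $\sigma=1$ and $K=\Kb$.

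Suppose first that $s\ge2$. For $j<s$, the function $\cos^j$ is a trigonometric polynomial of degree less than $s$, so its average over any $s$ equally spaced angles is its constant term. Hence $\sum_ia_i^j=\sum_ib_i^j$ for $0\le j<s$, and the terms of order less than $s$ cancel in the Taylor expansion of $F_h-G_h$ in $h$. The integral form of the remainder and the Cauchy--Schwarz inequality give
\[
(F_h-G_h)^2(y)\lesssim h^{2s}\sum_{i=1}^s\int_0^1\big[K^{(s)}(y-vha_i)^2+K^{(s)}(y-vhb_i)^2\big]\,dv.
\]
Each of the lists $(a_i)$ and $(b_i)$ has sum zero and a positive last entry. It therefore contains both signs, and \eqref{eq:regular} applies to it after sorting. Now use $(\sqrt{F_h}-\sqrt{G_h})^2\le(F_h-G_h)^2/(F_h+G_h)$. Bound the denominator below by $F_h$ for the terms with $a_i$, and by $G_h$ for those with $b_i$. Integrating in $y$ proves the claim.

For $s=1$, use \eqref{eq:regular} with the points $-1,1$ and $v=0$, and let $h\to0$. Fatou's lemma shows that $J=\int_{\{K>0\}}(K')^2/K$ is finite. Also $K'=0$ wherever $K=0$, since $K\ge0$. For every $\rho>0$, the derivative of $\sqrt{K+\rho}$ thus has squared $L^2$ norm at most $J/4$, and so
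\[
\big\|\sqrt{F_h+\rho}-\sqrt{G_h+\rho}\big\|_2^2\le h^2(a_1-b_1)^2J/4.
\]
Let $\rho\to0$, and apply Fatou's lemma once more.\qed

\subsection{Proof of Proposition~\ref{prop:lower}}
Apply Lemma~\ref{lem:pair} with $s=r_j$, and put $h=\frac12(\kappa\wedge\tau)t^{-1/2s}$. Define $\mu$ and $\nu$ by moving the $s$ atoms of $\mu_0$ at $\theta_{0j}$ to the points $\theta_{0j}+ha_i\sigma$ and $\theta_{0j}+hb_i\sigma$, respectively. These points lie in $\Theta\cap V_j$, and both measures belong to $\U_k(\Theta;\mu_0,\kappa t^{-1/2k})$.

Since $a_s=1>\max_ib_i$, the atom $\theta_{0j}+h\sigma$ of $\mu$ is at distance $\gtrsim h$ from all atoms of $\nu$. Hence $W_1(\mu,\nu)\gtrsim h$ and $W_1(\mu_{V_j},\nu_{V_j})\gtrsim h$. Let $\ell$ be either of the two losses in the statement. By the triangle inequality, every probability measure $\xi$ satisfies $\ell(\xi,\mu)+\ell(\xi,\nu)\ge\ell_0$, where $\ell_0\asymp h$ for the first loss and $\ell_0\asymp h^s$ for the second. (If $\xi(V_j)=0$, the second loss equals one.)

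Let $p$ and $q$ be the probability mass functions of $(X_1,\dots,X_m)$ under $\mu$ and $\nu$. Summing the Poisson series gives
\[
\sum\sqrt{pq}=e^{-tS/2},\qquad S=\sum_{i=1}^m\Big(\sqrt{K*\mu(B_i)}-\sqrt{K*\nu(B_i)}\Big)^2.
\]
We have
\[
S\le\big\|\sqrt{K*\mu}-\sqrt{K*\nu}\big\|_2^2\le\tfrac1k\big\|\sqrt{F_h}-\sqrt{G_h}\big\|_2^2\lesssim h^{2s}\le t^{-1}.
\]
The first step is the reverse triangle inequality in each $L^2(B_i)$. The second discards the common atoms, using $|\sqrt{x+z}-\sqrt{y+z}|\le|\sqrt x-\sqrt y|$ for $x,y,z\ge0$. By the Cauchy--Schwarz inequality, $\sum(p\wedge q)\ge\frac12(\sum\sqrt{pq})^2\gtrsim1$. Therefore
\[
\E_\mu\ell(\hat\mu,\mu)+\E_\nu\ell(\hat\mu,\nu)\ge\ell_0\sum(p\wedge q)\gtrsim\ell_0,
\]
which gives both bounds.\qed

\section{Proofs for Section~\ref{sec:bins}}

\subsection{Proof of Proposition~\ref{prop:bins}}
By Lemma~\ref{lem:weights}, the entry of $\Phi_m(\mu)-\Phi(\mu)$ with index $\alpha$ is $\int g_\alpha\,d\mu$, where
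\[
g_\alpha(\theta)=\sum_i\int_{B_i}\big(\varphi_\alpha(x_i)-\varphi_\alpha(x)\big)K(x-\theta)\,dx.
\]
Each derivative of $K$ is bounded, so $\|g_\alpha\|_{C^{2k-1}}\lesssim m^{-1/d}$. Lemma~\ref{lem:interp} then gives
\[
\|\Phi_m(\mu)-\Phi_m(\nu)\|\ge(1-Cm^{-1/d})\,M(\mu,\nu),
\]
which is the middle inequality of \eqref{eq:bins} once $m\ge m_0:=(2C)^d$. The first inequality follows from Lemma~\ref{lem:interp} with $f=K(x-\cdot)$, because $x\mapsto\|K(x-\cdot)\|_{C^{2k-1}}$ is square integrable. The last holds because the $\varphi_\alpha$ are bounded.

For $\mu\in\U_k(\Theta)$, the middle inequality and the definition of $\tilde\mu_{t,m}$ imply $M(\mu,\tilde\mu_{t,m})\le4\|\hat\Phi-\E_\mu\hat\Phi\|$. Proposition~\ref{prop:comparison} and the variance bound in Appendix~\ref{app:risk} yield $\E_\mu\Lambda^2(\tilde\mu_{t,m},\mu)\lesssim t^{-1}$. The proofs of Theorems~\ref{thm:global}--\ref{thm:approaching} used $m\ge t^{d/2}$ only to obtain such a bound.\qed

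\end{document}
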